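\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Existence and uniqueness of immersed $\Z$-surfaces]{Existence and uniqueness of immersed $\Z$-surfaces bounded by an arbitrary knot}
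\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Miller sort the immersed surfaces with knot group $\Z$ and boundary a given knot by the equivariant intersection form of the exterior and a secondary invariant. We prove that, for every knot, neither invariant carries any information once the genus and the numbers of double points slightly exceed the lower bounds given by the Levine--Tristram signatures and the Alexander module. In this range there is exactly one surface up to isotopy rel.\ boundary (at most one, for embedded disks in spin manifolds). Examples show that both bounds are needed. Outside this range we compute the secondary invariant, correcting its published description. The proofs rest on an analogue over $\Z[t^{\pm1}]$ of Nikulin's theorems on indefinite lattices.
\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a compact, oriented, simply-connected topological $4$-manifold with boundary $S^3$, and let $K\subset S^3$ be an oriented knot. A \emph{$\Z$-surface for $K$} is a compact, connected, oriented surface $S$ with boundary $K$, immersed locally flatly in $N$ with transverse double points, whose complement has infinite cyclic fundamental group. Its \emph{type} $(g,c_+,c_-)$ records its genus and its numbers of positive and negative double points. Two such surfaces are \emph{equivalent} if they are related by a homeomorphism of $N$ fixing the boundary. They are \emph{isotopic} if this homeomorphism can be chosen isotopic to the identity rel.\ boundary.

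The main theorem of Conway and Miller \cite[Theorems 1.8 and 1.11]{CM} fixes the equivariant intersection form $\lambda$ of the exterior and describes the corresponding surfaces by an orbit set of isometries of a Blanchfield form. To count the surfaces of a given type, one must still list the forms $\lambda$ and compute these orbit sets, which can be infinite. Our main result carries out the count for all $K$ and $N$, except when the type is close to being ruled out by classical invariants.

\subsection{Existence and uniqueness}

Throughout, set
\[
c=c_++c_-,\qquad p=b_2^+(N)+g+c_+,\qquad q=b_2^-(N)+g+c_-,\qquad n=p+q.
\]
Let $\sigma_K,\eta_K\colon S^1\to\Z$ be the Levine--Tristram signature and nullity. Both vanish at $1$, and the right-handed trefoil has signature $-2$. Let $m(K)$ be the largest dimension of the reduction of the Alexander module modulo a maximal ideal of $\Z[t^{\pm1}]$; it is at most the Nakanishi index. Let $m_2(K)\le m(K)$ be the minimal number of generators of the first homology of the double branched cover. If a $\Z$-surface of type $(g,c_+,c_-)$ exists, then $n\ge m(K)$ and $n\ge|\sigma_K(\omega)+p-q|+\eta_K(\omega)$ for all $\omega$.

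\begin{theorem}\label{thm:main}
Assume that
\begin{enumerate}
\item[(i)] $n\ge m(K)+2$ and $n\ge m_2(K)+3$;
\item[(ii)] $n>|\sigma_K(\omega)+p-q|+\eta_K(\omega)$ for every $\omega\in S^1$.
\end{enumerate}
Then any two $\Z$-surfaces for $K$ in $N$ of type $(g,c_+,c_-)$ are isotopic. Such a surface exists, except possibly when $N$ is spin and $g=c=0$.
\end{theorem}

In the excluded case the Arf invariant is a further obstruction to existence. Condition (i) holds as soon as $n\ge m(K)+3$. For instance, $K$ bounds exactly one embedded genus $g$ $\Z$-surface in $D^4$ whenever $2g\ge m(K)+3$ and $2g>|\sigma_K|+\eta_K$. Uniqueness can fail if (i) holds and equality is allowed in (ii), and also if (ii) holds and $n=m(K)+1$; see Examples \ref{ex:sig} and \ref{ex:rank}.

The same method gives uniqueness for all types above one that is realized.

\begin{theorem}\label{thm:nonmin}
Assume that $K$ bounds a $\Z$-surface of type $(g',c_+',c_-')$ in $N$. If $g+c_+>g'+c'_+$, $g+c_->g'+c'_-$ and $n\ge3$, then up to isotopy $K$ bounds exactly one $\Z$-surface of type $(g,c_+,c_-)$ in $N$.
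\end{theorem}

\subsection{The classification for arbitrary types}

Write $I_{i,j}=(1)^{\oplus i}\oplus(-1)^{\oplus j}$, and let $\mathcal F(c_+,c_-)$ be the set of orthogonal bases of the integral form $I_{c_+,c_-}$, taken up to order and signs. Let $P_K$ be the boundary of the exterior of a $\Z$-surface of type $(g,c_+,c_-)$, and $Q_N$ the intersection form of $N$. The next result replaces the action of surface homeomorphisms in \cite{CM} by an explicit set.

\begin{theorem}\label{thm:class}
Let $\lambda$ be a nondegenerate hermitian form over $\Z[t^{\pm1}]$ that presents $\Bl_{P_K}$ and has $\lambda(1)\cong Q_N\oplus(0)^{\oplus 2g+c}$. The equivalence classes of $\Z$-surfaces for $K$ in $N$ of type $(g,c_+,c_-)$ with form $\lambda$ are in bijection with
\[
\bigl(\Aut(\Bl_K)\times\mathcal F(c_+,c_-)\bigr)/\Aut(\lambda).
\]
\end{theorem}

\begin{remark}\label{rem:correction}
This set is a quotient of the one in \cite[Theorem 1.11]{CM}, and it can be smaller. An equivalence may permute the double points and exchange the two sheets through one of them. The injectivity argument in \cite[Proposition 12.9]{CM} does not allow for this. For disks in $D^4$ with one double point, one must therefore divide the unitary units in \cite[Theorem 1.3]{CM} by $\{\pm t^k\}$ and not by $\{t^k\}$. For example, the figure eight knot bounds one such disk of each sign, not two. We do not use that proposition or its consequences.
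\end{remark}

Theorems \ref{thm:main} and \ref{thm:class}, applied to the unknot, answer \cite[Question 2]{CM}.

\begin{corollary}\label{cor:closed}
Two closed immersed $\Z$-surfaces in a closed simply-connected $4$-manifold are equivalent if and only if their exteriors have isometric equivariant intersection forms.
\end{corollary}

We also obtain the existence criterion in terms of $\Bl_K$ alone that is anticipated in \cite[Section 1.3]{CM}. In $D^4$ it is known for $c=0$ \cite{FL} and for $g=0$ \cite[Theorem 1.5]{CM}.

\begin{theorem}\label{thm:exist}
The knot $K$ bounds a $\Z$-surface of type $(g,c_+,c_-)$ in $N$ if and only if $\Bl_K$ is presented by a hermitian form $L$ with $L(1)\cong Q_N\oplus I_{g+c_+,g+c_-}$.
\end{theorem}

\subsection{Earlier work and the underlying algebra}

The closest earlier uniqueness results with no hypothesis on $\lambda$ concern trivial Alexander modules. Conway and Powell treat embedded surfaces of genus $g\ne1,2$ in $S^4$, and in $D^4$ when $\Delta_K=1$ \cite{CP}. A recent preprint of Conway, quoted in \cite[Section 1.2]{Ja}, covers genus one and two in $S^4$. Sunukjian treats closed embedded surfaces in sufficiently indefinite manifolds \cite{Su}, and \cite[Theorem 1.2]{CM} covers spheres and disks with one double point. For general $K$, the forms of embedded surfaces are shown in \cite{CP} to agree after an unspecified number of stabilizations.

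Our algebraic results, Theorems \ref{thm:iso}--\ref{thm:split}, are modelled on Nikulin's theorems for integral lattices \cite[Sections 1.13 and 1.14]{Ni}. For unimodular forms over $\Z[t^{\pm1}]$, Hambleton and Teichner deduced from Bass's cancellation theorem that a form of rank $r$ and signature $s$ is extended from $\Z$ if $r-|s|\ge6$ \cite{HT}; see also \cite{Ka}. We use their theorem for the stable classification. Bass's theorem needs three hyperbolic summands. Our cancellation theorem allows any Alexander module and needs only one isotropic vector, which we produce from the signature hypothesis.

\subsection*{Organization}
Sections \ref{sec:model} and \ref{sec:class} contain the topology. Section \ref{sec:apply} states the algebraic theorems and deduces the results above. Section \ref{sec:tools} collects tools, and Sections \ref{sec:iso}--\ref{sec:split} prove the algebraic theorems. Section \ref{sec:open} records what remains open.

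\subsection*{Conventions}
Let $\La=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$ and fixed ring $R=\Z[t+t^{-1}]$, so that $\La=R\oplus Rt$. Put
\[
\tr a=a+\bar a,\qquad \pi=1-t,\qquad z=\pi\bar\pi=\tr\pi,\qquad \delta=t-t^{-1}.
\]
A \emph{lattice} $L$ is a finitely generated free $\La$-module with a nondegenerate hermitian form $\ip{\ ,\ }$, linear in the first variable. Its dual in $L\otimes\Q(t)$ is $L^\#$, and $\partial L=L^\#/L$ carries a $\Q(t)/\La$-valued form. As in \cite{CM}, $L$ \emph{presents} a Blanchfield form $\Bl$ if $\partial L\cong-\Bl$. We write $L(\omega)$ for the specialization at $t=\omega$. We call $L$ \emph{regular} if $L(1)$ is unimodular, or equivalently if $\pi$ acts invertibly on $\partial L$. Lattices that present $\Bl_K$ are regular. An ideal is \emph{invariant} if the involution preserves it, and $V(\fa)$ is the set of maximal ideals containing $\fa$.

\section{Neighborhoods, markings and frames}\label{sec:model}

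In this section we describe a neighborhood of a $\Z$-surface and extract two invariants from it. We use a fibred model, from which the Blanchfield form can be read off.

\begin{construction}
Let $\varepsilon_1,\dots,\varepsilon_c$ be the signs of the double points. Remove $2c$ open disks from a genus $g$ surface with one boundary component to obtain $\Sigma^\circ$. Parametrize the new boundary circles and group them in $c$ pairs. For each $i$ take a copy $U_i$ of $\{(w_1,w_2)\in D^2\times D^2:|w_1w_2|\le\frac12\}$. Give it the function $f_i=2w_1w_2$ if $\varepsilon_i=1$, and $f_i=2\overline{w_1w_2}$ if $\varepsilon_i=-1$. For $k=1,2$, use $(w_k,f_i)$ to glue $\{|w_k|=1\}\subset U_i$ to the part of $\Sigma^\circ\times D^2$ over the $k$-th circle of the $i$-th pair.

The result is a $4$-manifold $W$ with a map $f\colon W\to D^2$, and $S_0=f^{-1}(0)$ is an immersed surface of type $(g,c_+,c_-)$. The fibre $F=f^{-1}(1)$ is $\Sigma^\circ$ with $c$ annuli attached; call their cores $\gamma_1,\dots,\gamma_c$. The manifold $P=f^{-1}(S^1)$ is the mapping torus of a product of Dehn twists along the $\gamma_i$, with handedness given by the $\varepsilon_i$.
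\end{construction}

\begin{lemma}\label{lem:nbhd}
Every $\Z$-surface $S$ has a neighborhood homeomorphic to $(W,S_0)$ that extends a fixed $0$-framed neighborhood of $K$, and for which $f|_P$ represents the restriction of the generator of $H^1(N\setminus S)$.
\end{lemma}
\begin{proof}
The surface has a self-plumbed normal bundle. Near the double points, the functions $f_i$ trivialize it over the punctured sheets and give the Seifert framings of the Hopf links. Since $S$ is nullhomologous, these framings and the $0$-framing of $K$ extend over $\Sigma^\circ$; see \cite[Sections 3.1, 12.3 and 13.2]{CM}. This extends the $f_i$ to a function near $S$, and the preimage of a small disk is a copy of $W$. The two classes in $H^1(P)$ agree on a meridian, so their difference comes from $H^1(S_0)$. We remove it by changing the framing by a map $\Sigma^\circ\to S^1$ that is $1$ near the boundary.
\end{proof}

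Thus the exterior of $S$ has boundary $P_K=E_K\cup P$, where $E_K$ is the knot exterior. We use the following facts from \cite[Sections 3, 4 and 6]{CM}. The module $M_S=H_2(N\setminus S;\La)$ is a lattice of rank $n$. The map $M_S(1)=H_2(N\setminus S)\to H_2(N)$ is onto, with kernel the radical. Finally, $\partial M_S$ is identified with $-\Bl_{P_K}=-\Bl_K\oplus-\Bl_P$.

We have $H_1(P;\La)=H_1(F)$, with $t$ acting by the monodromy. The formula for the Blanchfield form of a fibred $3$-manifold \cite{FP} gives
\begin{equation}\label{eq:Bl}
\pi x=\pm\sum_i\varepsilon_i(x\cdot\gamma_i)\gamma_i,\qquad
-\Bl_P(x,y)=\pm\frac{x\cdot y}{\pi}+\frac1z\sum_i\varepsilon_i(x\cdot\gamma_i)(y\cdot\gamma_i).
\end{equation}
The signs $\pm$ depend only on conventions. The sign of the last term is fixed by the standard disk with one double point of sign $\varepsilon$, whose form is $(\varepsilon z)$ \cite[Example 6.3]{CM}. Since $1/\pi$ and $1/z$ are $\Z$-independent in $\Q(t)/\La$, the isometries of $\Bl_P$ are the symplectic automorphisms of $H_1(F)$ that commute with $t$.

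\begin{definition}
Let $M$ present $\Bl_{P_K}$. Then $\partial M=A(M)\oplus T(M)$, where $A(M)$ and $T(M)$ are the image and kernel of $\pi^2$. A \emph{marking} of $M$ is an isometry $-\Bl_K\to A(M)$. By \eqref{eq:Bl}, the group $\pi T(M)$ carries an integral form isometric to $I_{c_+,c_-}$, given by
\[
(\pi x,\pi y)\longmapsto(z\ip{\tilde x,\tilde y})(1),
\]
where $\tilde x,\tilde y\in M^\#$ are lifts. A \emph{frame} of $M$ is an orthogonal basis of $\pi T(M)$, up to order and signs. The lattice $M_S$ is marked by the inclusion of $E_K$ and framed by the $\gamma_i$.
\end{definition}

\begin{lemma}\label{lem:realize}
Every isometry of $\pi H_1(F)$ extends to an isometry of $\Bl_P$. Every isometry $h$ of $\Bl_P$ that preserves $\{\pm\gamma_i\}$ is induced by an orientation-preserving homeomorphism of $W$ that preserves $f$ and fixes $\partial F\times D^2$.
\end{lemma}
\begin{proof}
Extend the $\gamma_i$ to a symplectic basis. Given an isometry of their span, act on the dual classes by the inverse transpose and fix the other classes. This map is symplectic and preserves $\sum\varepsilon_i\gamma_i\otimes\gamma_i$, so it commutes with $t$.

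For the second claim, let $\theta$ be a homeomorphism of $\Sigma^\circ$ that fixes $\partial F$ and permutes the other boundary circles, respecting parametrizations, pairs and signs. Then $\theta\times\mathrm{id}$ extends over the $U_i$ by the identity or by $(w_1,w_2)\mapsto(w_2,w_1)$. Exchanging the circles of the $i$-th pair reverses $\gamma_i$. We may therefore assume that $h$ fixes each $\gamma_i$. The symplectic stabilizer of the $\gamma_i$ is an iterated extension of $\operatorname{Sp}(2g,\Z)$, $\operatorname{Hom}(\Z^c,\Z^{2g})$ and the symmetric $c\times c$ matrices. Accordingly it is generated by the transvections along $y$, $y+\gamma_i$, $\gamma_i$ and $\gamma_i+\gamma_j$, with $y$ primitive in the genus $g$ summand. All of these are induced by Dehn twists in $\Sigma^\circ$, as in \cite[Section 8.3]{CM}.
\end{proof}

\section{From surfaces to lattices}\label{sec:class}

Here we prove Theorems \ref{thm:class} and \ref{thm:exist}, and attach a regular lattice to each $\Z$-surface.

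\begin{proposition}\label{prop:class}
Let $S,S'$ be $\Z$-surfaces for $K$ of the same type. An isometry $\varphi\colon M_S\to M_{S'}$ is induced by an equivalence if and only if it preserves the markings and the frames.
\end{proposition}
\begin{proof}
The marking sends a cycle in the cover of $E_K$ to the functional given by intersecting with a chain that it bounds. So equivalences preserve markings. Next consider the injection from $\ker\pi\subset\partial M_S$ to $M_S/\pi M_S=H_2(N\setminus S)$ given by $x\mapsto\pi\tilde x$. If a lift of $\gamma_i$ bounds a chain $C$, then $(1-t)C$ is closed up by an annulus that projects onto the Clifford torus of the $i$-th double point. Hence $\gamma_i$ maps to the class of this torus, up to sign. That class generates the image of $H_2(U\setminus S)$ for every small neighborhood $U$ of the double point. So equivalences preserve frames.

Conversely, suppose that $\varphi$ preserves both. Identify the boundaries of the exteriors with $P_K$ using Lemma \ref{lem:nbhd}. Then $\partial\varphi=\mathrm{id}\oplus h$, and Lemma \ref{lem:realize} realizes $h$ by a homeomorphism $\Theta$ of $(W,S_0)$. Both exteriors have the Kirby--Siebenmann invariant of $N$. In this situation \cite[Theorem 1.10]{CP} states that a boundary homeomorphism inducing $\partial\varphi$ extends to a homeomorphism of the exteriors inducing $\varphi$. Apply this to $\mathrm{id}\cup\Theta|_P$, and glue the result to $\Theta$.
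\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The markings of $\lambda$ form a torsor over $\Aut(\Bl_K)$. By Proposition \ref{prop:class}, it remains to realize every marking and frame. Lemma \ref{lem:realize} gives an isometry $\partial\lambda\to-\Bl_{P_K}$ that carries them to the standard ones. By \cite[Theorem 1.1]{CPP}, $\lambda$ and this isometry are realized by a $4$-manifold $Y$ with fundamental group $\Z$ and boundary $P_K$. If $\lambda$ is odd, its Kirby--Siebenmann invariant can be taken to be that of $N$. As in \cite[Section 14.3]{CM}, $Y\cup_PW$ is simply-connected with boundary $S^3$ and form $Q_N$. By Freedman's theorem it is homeomorphic to $N$ rel.\ boundary. The image of $S_0$ is the required surface.
\end{proof}

The following change of parity adapts a base change of Feller and Lewark \cite[Section 4]{FL}.

\begin{construction}\label{cons:odd}
Let $x,y$ belong to a basis of a regular lattice $L$. Assume that at $t=1$ they form a hyperbolic pair orthogonal to the other basis vectors. Add multiples of $\pi y$ to those vectors to make them orthogonal to $x$ modulo $\pi^2$. Then replace $x,y$ by
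\[
x'=-\pi y,\qquad y'=x/\pi+jy\qquad(j\in\{0,1\}).
\]
Since $\ip{x,x}\in zR$ and $\tr(1/\pi)=1$, the new basis spans a lattice. For one value of $j$ the integer $\ip{y',y'}(1)$ is odd, and after adding a multiple of $x'$ to $y'$ it equals $1$. At $t=1$, the only change in the Gram matrix is that $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ becomes $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. The new lattice is regular and agrees with $L$ after inverting $\pi$, so $\partial L$ is unchanged. Also $x',\pi y'$ have the same span as $x,\pi y$.
\end{construction}

\begin{lemma}\label{lem:over}
Fix a basis of $H_2(N)$. For every $\Z$-surface $S$ there is a regular lattice $L_S\supset M_S$ with a basis $\{q_k,e_i,x_j,y_j\}$ such that:
\begin{enumerate}
\item $\{q_k,\pi e_i,x_j,\pi y_j\}$ is a basis of $M_S$;
\item the Gram matrix of $L_S(1)$ is $Q_N\oplus\operatorname{diag}(\varepsilon_i)\oplus\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)^{\oplus g}$;
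\item the $q_k$ map to the given basis of $H_2(N)$, and $e_i$ represents $\gamma_i\in\partial M_S$.
\end{enumerate}
Inverting $\pi$ identifies $\partial L_S$ with $A(M_S)$, so $L_S$ presents $\Bl_K$.
\end{lemma}
\begin{proof}
Choose a Lagrangian summand $D\subset H_1(F)$ containing the $\gamma_i$. By \eqref{eq:Bl}, $\pi D=0$ and $D$ is its own annihilator for $\Bl_P$. Let $L$ be the preimage of $D$ in $M_S^\#$. It is the dual of the preimage of $A(M_S)\oplus D$. So it is reflexive, hence free, and it is a regular lattice.

We have $\pi L\subset M_S\subset L$ and $L/M_S\cong\Z^{g+c}$. Thus $M_0=M_S/\pi L$ is a summand of $L(1)$ of rank $b_2(N)+g$. Its quotient by its radical $E$ is $H_2(N)$, so $E$ has rank $g$. Lift the basis of $H_2(N)$ to $q_k\in M_0$. As $\gamma_i\in\pi T(M_S)$, it has a lift $e_i\in\pi M_S^\#$. In $L(1)$ the $e_i$ are orthogonal to $M_0$ and to each other, and have squares $\varepsilon_i$.

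The complement of the $q_k$ and $e_i$ in $L(1)$ is unimodular with Lagrangian $E$. It is therefore an orthogonal sum of planes with bases $x_j\in E$, $y_j$, where $x_j\cdot y_j=1$ and $y_j\cdot y_j\in\{0,1\}$. Lift the resulting basis of $L(1)$ to a basis of $L$, and apply Construction \ref{cons:odd} to each even plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Necessity follows from Lemma \ref{lem:over}. Conversely, choose a basis of $L$ as in item (2) of that lemma and define $M\subset L$ by item (1). Then $M(1)\cong Q_N\oplus(0)^{\oplus2g+c}$ and $A(M)\cong-\Bl_K$. The linking form on $T(M)=(M^\#\cap\pi^{-1}L)/M$ depends only on the Gram matrix of $L$ modulo $\pi^2$.

Write this matrix as $G_0+\pi G_1$, with $G_0$ unimodular and $G_1$ skew-symmetric. A base change $1+\pi X$ preserves $M$ and adds $XG_0-G_0X^T$ to $G_1$, so we may take $G_1=0$. Hence $T(M)$ is the boundary of $zI_{c_+,c_-}\oplus\left(\begin{smallmatrix}0&\bar\pi\\ \pi&z\end{smallmatrix}\right)^{\oplus g}$. In each block, subtracting the first basis vector from the second clears the entry $z$. We obtain the form of the standard surface, which presents $\Bl_P$ \cite[Proposition 7.1]{CM}. Now apply Theorem \ref{thm:class}.
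\end{proof}

\section{Statements on lattices and their applications}\label{sec:apply}

We now state the three algebraic theorems and deduce the remaining results of the introduction.

The \emph{rank at $\m$} of a finitely generated hermitian module is the rank modulo $\m$ of the Gram matrix of a generating set. A lattice $L$ is \emph{ample} if it has rank at least $2$ at every maximal ideal, and at least $3$ at those containing $1+t$. It is \emph{indefinite} if $L(\omega)$ takes both signs for every $\omega\in S^1$. The \emph{defect} of $x\in L$ is the set $V(\ip{x,L})$. It is finite exactly when the ideal $\ip{x,L}$ has finite index.

\begin{theorem}\label{thm:iso}
A regular, ample, indefinite lattice contains an isotropic vector with finite defect.
\end{theorem}

\begin{theorem}\label{thm:unique}
Let $L$ be a regular lattice of rank at least $3$ that has rank at least $2$ at every maximal ideal and contains an isotropic vector with finite defect. Let $L'$ be a regular lattice. Then any isometries $\beta\colon\partial L\to\partial L'$ and $\psi\colon L(1)\to L'(1)$ are induced by a single isometry $L\to L'$.
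\end{theorem}

\begin{theorem}\label{thm:split}
Let $L$ be a regular lattice that has rank at least $4$ at every maximal ideal, and at least $5$ at those containing $1+t$. If $L$ contains an isotropic vector with finite defect, then it contains one with empty defect.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $L$ presents $\Bl_K$, then its corank at a maximal ideal is at most $m(K)$, and at most $m_2(K)$ if the ideal contains $1+t$. Moreover $L(\omega)$ has nullity $\eta_K(\omega)$ and signature $\sigma_K(\omega)+\operatorname{sign}L(1)$ \cite{BF}. So if $L(1)$ has inertia $(p+j,q+j)$ with $j\ge0$, then (i) and (ii) make $L$ ample and indefinite, and Theorem \ref{thm:iso} applies.

Let $S,S'$ be $\Z$-surfaces of the given type. Theorem \ref{thm:unique} gives an isometry $\varphi\colon L_S\to L_{S'}$ that preserves the markings and matches the bases of Lemma \ref{lem:over} modulo $\pi$. It maps $M_S$ onto $M_{S'}$ and preserves the frames. By Proposition \ref{prop:class} it is induced by an equivalence, which acts trivially on $H_2(N)$. A homeomorphism of $N$ that fixes $S^3$ and acts trivially on $H_2(N)$ is isotopic to the identity rel.\ boundary \cite[Corollary C]{OP}.

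For existence, take any lattice presenting $\Bl_K$. Add summands $(\pm1)$ until its inertia at $t=1$ is $(p+j,q+j)$ for some $j\ge0$. If $j>0$, Theorem \ref{thm:split} gives vectors $u,w$ with $\ip{u,u}=0$ and $\ip{u,w}=1$. They span a unimodular plane, and splitting it off lowers $j$. We thus reach $j=0$. By (ii) at $\omega=1$ we have $p,q\ge1$, so by Construction \ref{cons:odd} we may assume $L(1)\cong I_{p,q}$. Outside the excluded case, $Q_N\oplus I_{g+c_+,g+c_-}$ is odd and indefinite, hence also isometric to $I_{p,q}$. Apply Theorem \ref{thm:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonmin}]
Let $S'$ be the given surface. There are $i,j\ge1$ such that $L=L_{S'}\oplus I_{i,j}$ satisfies $L(1)\cong Q_N\oplus I_{g+c_+,g+c_-}$. Theorem \ref{thm:exist} gives existence. Because of its summand $I_{1,1}$, the lattice $L$ meets the hypotheses of Theorem \ref{thm:unique}. Hence every $L_S$ of the new type is isometric to $L$ and meets them too. Uniqueness follows as in the previous proof.
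\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Equivalent surfaces have isometric forms. Conversely, the form determines the type, since $T(M)$ has rank $2(g+c)$ over $\Z$ and $\pi T(M)\cong I_{c_+,c_-}$. After an isotopy the two surfaces meet a small ball in the same unknotted disk. Removing the ball gives $\Z$-surfaces for the unknot, so the markings are trivial. If $c_+c_-=0$ or $c_+=c_-=1$, there is only one frame, and Proposition \ref{prop:class} applies. Otherwise $n\ge3$ and $p,q\ge1$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}[Equality in (ii)]\label{ex:sig}
The Blanchfield form of the left-handed trefoil is presented by $L=\operatorname{diag}(1,1,1,1-t-t^{-1})$. Take $N=D^4$, type $(0,3,1)$ and $M=\pi L$, so that $\pi T(M)=L(1)$. Condition (i) holds, and so does the weak form of (ii). The isometries of $L(-1)=\operatorname{diag}(1,1,1,3)$ are signed permutations. Hence every isometry of $L$ acts on $L(1)/2=L(-1)/2$ by a permutation matrix. Reflection in $(1,1,1,1)\in L(1)$ takes the standard frame to one containing $(0,1,1,1)$. These two frames give inequivalent disks with the same form and the same marking.
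\end{example}

\begin{example}[The case $n=m(K)+1$]\label{ex:rank}
Let $h=8-7t$ and $\Delta=h\bar h=1+56z$. There is a twist knot $K$ whose Blanchfield form is presented by $(\Delta)$; see \cite[Remark 1.4]{CM}. Take $N=D^4$, type $(0,1,1)$, $L=\operatorname{diag}(\Delta,-1)$ and $M=\pi L$. Then (ii) holds and $n=2=m(K)+1$. We have $\La/(h)=\Z[1/14]$ and $\La/(h,\bar h)=\Z/15$, with $t=-1$ in the latter ring. So there is $\epsilon\in\La/(\Delta)$ equal to $4$ modulo $h$ and to $1/4$ modulo $\bar h$, and $\epsilon\bar\epsilon=1$. The isometries of $L(-1)=\operatorname{diag}(225,-1)$ are $\operatorname{diag}(\pm1,\pm1)$, and $4\not\equiv\pm1\pmod{15}$. Hence no isometry of $L$ induces $\epsilon$. Markings that differ by $\epsilon$ give inequivalent disks.
\end{example}

\section{General position and transvections}\label{sec:tools}

This section gathers the tools for the proofs of Theorems \ref{thm:iso}--\ref{thm:split}.

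\subsection{General position}
We often use the following form of \emph{prime avoidance} in $\La$ or $R$. Let $Y$ be a closed set, $\fd$ an ideal, and $c_1,\dots,c_j$ ring elements. Then the $c_i$ can be changed by elements of $\fd$ so that their common zeros in $Y\setminus V(\fd)$ have dimension at most $\dim Y-j$. Indeed, choose a closed point outside $V(\fd)$ on each component that has one. Make $c_1$ nonzero at these points by the Chinese remainder theorem, and induct. Finitely many sets $Y$ can be treated at once. The next lemma is a basic element argument in the style of \cite{EE}.

\begin{lemma}\label{lem:general}
Let $G$ be a submodule of a lattice $L$, and let $\fd$ be an ideal. Assume that the form on $G$ has rank at least $3$ over $\Q(t)$, and at least $2$ at every maximal ideal outside $V(\fd)$. For every $x\in L$ there is $y\in\fd G$ with $V(\ip{x+y,G})\subset V(\fd)$.
\end{lemma}
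\begin{proof}
Choose a nonzero $3\times3$ minor $d_3=\det(\ip{y_i,w_j})$, with $y_i,w_j\in G$. By the Chinese remainder theorem there is a $2\times2$ minor $d_2$ of the same kind with $V(d_2,d_3)\setminus V(\fd)$ finite. First add an element of $\fd G$ to $x$ so that $\ip{x,G}$ does not vanish on this finite set. By adding elements of $\fd d_2G$ we can change two of the numbers $\ip{x,w}$ independently by elements of $\fd d_2^2$. Prime avoidance removes their common zeros on $V(d_3)\setminus V(\fd d_2)$. In the same way, elements of $\fd d_3G$ remove all zeros outside $V(\fd d_3)$. No step changes $x$ at the points treated before.
\end{proof}

\subsection{Local hyperbolic planes}
Let $H$ be the plane with isotropic basis $e,e'$ and $\ip{e,e'}=1$. A maximal ideal $\n$ of $R$ is \emph{ramified} if it contains $\delta^2$. Otherwise $\La/\n\La$ is a quadratic extension of $R/\n$ or a product of two copies of it. A hat denotes $\n$-adic completion. Note that $\tr(\La)$ is the maximal ideal $\n_2=(2,z)$ of $R$, which lies under $\m_2=(2,\pi)$, and that $\tr(\m_2)=(4,z)$.

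\begin{lemma}\label{lem:hensel}
Let $e_1,e_2$ be vectors such that $\ip{e_1,e_2}$ is a unit of $\hat\La$ and $\ip{e_1,e_1}\in\n$. If $\n=\n_2$, assume also that $4\mid\ip{e_1,e_1}(1)$ and $2\mid\ip{e_2,e_2}(1)$. Then $e_1,e_2$ span a copy of $H$ over $\hat\La$.

For $\n\ne\n_2$, such vectors exist in any module that has rank at least $2$ over $\n$, and at least $3$ if $\n$ is ramified. For $\n=\n_2$, they exist in any regular lattice $L$ of rank at least $3$ with $L(1)$ indefinite, and the conditions depend only on the $e_i$ modulo $\m_2L$.
\end{lemma}
\begin{proof}
Scale so that $\ip{e_1,e_2}=1$. We can write $\ip{e_i,e_i}=\tr\mu_i$ with $\mu_1$ in the radical of $\hat\La$. Iteration solves $\mu_1+\bar r+r\bar r\mu_2=0$ with $r$ in the radical. Then $e_1+re_2$ is isotropic. Adding a multiple of it to $e_2$ makes $e_2$ isotropic. The existence claims follow from the classification of forms over finite fields and of indefinite unimodular forms over $\Z$.
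\end{proof}

\subsection{Transvections}
If $w$ is isotropic, $\ip{y,w}=0$ and $\tr\mu=\ip{y,y}$, then the Eichler transformation
\begin{equation}\label{eq:eichler}
v\longmapsto v+\ip{v,w}y-\ip{v,y}w-\mu\ip{v,w}w
\end{equation}
is an isometry. Write vectors of $H\oplus G$ as $(a,b,x)=ae+be'+x$. For $y\in G$, the choices $w=e$ and $w=e'$ give the \emph{transvections}
\[
E(y,\mu)(a,b,x)=(a-\ip{x,y}-\mu b,\ b,\ x+by),\qquad
E'(y,\mu)(a,b,x)=(a,\ b-\ip{x,y}-\mu a,\ x+ay).
\]

\begin{lemma}\label{lem:finite}
Let $B$ be a finite quotient of $\La$ by an invariant ideal, with $\pi$ invertible in $B$. Let $G$ be a finitely generated hermitian $B$-module. Let $v=(a,b,x)\in H\oplus G$ be isotropic with $\ip{v,H\oplus G}=B$.
\begin{enumerate}
\item If $G$ has positive rank at each maximal ideal containing $1+t$, then transvections can make $a$ a unit.
\item Assume that $G$ has positive rank at every maximal ideal. Assume also that at each one containing $1+t$, either this rank is at least $2$ or $a$ is a nonzero square. Then transvections move $v$ to $(1,0,0)$.
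\end{enumerate}
\end{lemma}
\begin{proof}
We work separately in the factor of $B$ over each maximal ideal $\n$ of $R$. Since $\tr(1/\pi)=1$, every symmetric element is a trace. By Hensel's lemma, every symmetric unit that is $1$ modulo the radical has the form $r\bar r$. If $G$ has positive rank, it contains a vector whose square is a unit. If $\n$ is ramified, then $t=-1$ in the residue field, which has odd characteristic.

Call a unit $\mu$ \emph{admissible} if $\tr\mu=\ip{y,y}$ for some $y\in G$. If $a$ is a unit, a transvection $E'(-x/a,\cdot)$ moves $v$ to $(a,0,0)$. For admissible $\mu$, the transvection $E'(y,\mu)$ followed by $E(\mu^{-1}y,\bar\mu^{-1})$ moves $(a,0,0)$ to $(0,-\mu a,0)$. Both statements also hold with the first two coordinates exchanged.

For (1), choose $y$ so that $\ip{x,y}$ is nonzero exactly at the maximal ideals containing $a$ and $b$. After applying $E(y,\cdot)$ we have $(a,b)=B$. If $\n$ is unramified, then $a+\delta rb$ is a unit for some $r\in R$. Indeed each maximal ideal over $\n$ excludes at most one residue of $r$, and if there are two such ideals then $|R/\n|\ge4$. If $\n$ is ramified and $a$ is not a unit, then $b$ is a unit, and the previous paragraph applies.

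For (2), we may assume that $a$ is a unit. It suffices to write $a^{-1}$ as a product of two admissible units. If $\n$ is unramified, every symmetric unit has the form $r\bar r$, so every unit with unit trace is admissible. The functionals $\mu\mapsto\tr\mu$ and $\mu\mapsto\tr(a^{-1}\bar\mu)$ are nonzero modulo $\n$. Each kills at most one of the units $1,t,1+t$. For a remaining one, $\mu$ and $a^{-1}/\mu$ are admissible. If $\n$ is ramified, $\mu$ is admissible when the residue of $2\mu$ is represented by $G$. In rank at least $2$ this holds for all units. In rank $1$ it holds for one square class, and the products of two such units are all the units with square residue.
\end{proof}

\section{Isotropic vectors}\label{sec:iso}

This section proves Theorem \ref{thm:iso}. The idea is to find a three-dimensional subspace with no local obstruction to isotropy, since in that dimension a local-global principle is available. We first deal with the unit circle.

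\begin{lemma}\label{lem:positive}
Let $L$ be indefinite and let $k\ge1$ be an integer. Let $x_0\in L$ have positive square at $t=\pm1$. Then some $x\in x_0+k\delta L$ has positive square on all of $S^1$. The same holds for negative squares.
\end{lemma}
\begin{proof}
The positive vectors of each complex form $L(\omega)$ form a nonempty connected open set. So there is a continuous choice of positive vector over the upper half circle, equal to $x_0(\pm1)$ at the ends. Extend it by complex conjugation. Approximate it uniformly by $x_1\in L\otimes\Q$ with the same values at $\pm1$. Put $x=x_0+j\delta\bar\delta x_1$, with $j$ large and sufficiently divisible. On a fixed neighborhood of $\pm1$, all convex combinations of $x_0(\omega)$ and $x_1(\omega)$ are positive. Elsewhere the second term dominates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $\Delta\in R$ be the determinant of $L$. By Lemma \ref{lem:hensel} every completion $\hat L$ contains $H$. Hence $L(1)$ and $L(-1)$ are isotropic over $\Q$, by the Hasse--Minkowski theorem. Fix $e_1,e_2$ as in that lemma for $\n_2$. Choose a finite set $T$ of maximal ideals, disjoint from $V(\delta)$, that meets every component of $V(\Delta)$.

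\emph{Step 1: a positive and a negative vector.}
Choose positive vectors $x_\pm\in L(\pm1)$ that are congruent to $e_1$ modulo $2$ and lie outside the radical modulo each prime dividing $\Delta(\pm1)$. After dividing by their contents, they pair onto $\Z$. They agree modulo $2$, so they have a common lift to $L$. Change the lift by an element of $\delta L$ so that its defect misses $T$. Apply Lemma \ref{lem:positive}, with $k$ divisible by the residue characteristics of $T$, and divide by the greatest common divisor of the coordinates. We obtain $x\equiv e_1\bmod\m_2L$ with $\alpha=\ip{x,x}$ positive on $S^1$. Its defect is finite and misses $V(\delta)\cup T$.

As $L(\pm1)$ is isotropic, there is $y_\pm\in2L(\pm1)$ orthogonal to $x(\pm1)$ such that $-\alpha(\pm1)\ip{y_\pm,y_\pm}$ is a nonzero square. In the same way, lift $y_\pm$ to $y\in L$ with negative square on $S^1$. We arrange that the defects of $x$ and $y$ are disjoint, and that $\ip{x,-}$ and $\ip{y,-}$ are independent at the points of $T$.

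Let $y'$ be a primitive vector of $L$ on the line through $\alpha y-\ip{y,x}x$, and put $\alpha'=\ip{y',y'}$. Then $y'\perp x$, and $-\alpha\alpha'$ is a nonzero square at $t=\pm1$. At each prime factor of $\Delta$, the vectors $x,y$ span a summand of the localization of $L^\#$, and $y'$ is primitive in this summand. So $y'$ has finite defect.

\emph{Step 2: a third vector.}
We find $x'\in L$ such that the span of $x,y,y',x'$ contains $H$ after completion at every invariant maximal ideal $\m$. If $\alpha\alpha'\notin\m$ and $\m\ne\m_2$, the span of $x,y'$ already does. Indeed it is a nondegenerate plane modulo $\m$. This plane is either hermitian over a finite field with nontrivial involution, or symmetric with $-\alpha\alpha'$ a square.

Let $\alpha''$ be the product of the prime factors of $\alpha'$ that do not divide $\alpha$, and put $w=\alpha''x+\alpha y'$. At each point of $V(\alpha\alpha')$ outside the finite set $V(\alpha,\alpha'')$, the vector $w$ is a unit multiple of $x$ with $\alpha=0$, or of $y'$ with $\alpha'=0$. In particular the ideal $\ip{L,w}\cdot(\alpha,\alpha'')$ has an element $\rho_1$ coprime to $\alpha\alpha'$. Put $\rho=\delta^2\rho_1\bar\rho_1$.

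Choose $x'\equiv e_2\bmod\m_2L$. At the other invariant points of the finite set $V(\alpha\alpha',\rho)$, require $x'$ to be isotropic and to pair nontrivially with $x$ or $y$. This is possible because the nondegenerate quotient of $L/\m L$ is isotropic, hence spanned by isotropic vectors. Write $\ip{x',w}=\xi_0+\xi_1t$ with $\xi_i\in R$. Adding elements of $\rho L$ to $x'$ can change the $\xi_i$ by arbitrary multiples of $\rho^2$. By prime avoidance we may assume that they have no common zero on $V(\alpha\alpha')\setminus V(\rho)$. At an invariant point of this set, $1$ and $t$ are independent over the residue field of $R$. So there $w$ is isotropic and $\ip{x',w}\ne0$. In all cases Lemma \ref{lem:hensel} applies.

\emph{Step 3: residual isotropy.}
Let $U\subset L\otimes\Q(t)$ be a three-dimensional subspace containing $x,y,x'$. Let $\mathfrak p$ be a nonzero invariant prime of $\Q[t^{\pm1}]$, with residue field $k$. We claim that the nondegenerate quotient of $(L\cap U)\otimes k$ is isotropic. For $\mathfrak p=(t\mp1)$, this follows from Step 1.

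Otherwise $k$ is a quadratic extension of its fixed field. A finite place that does not split is invariant, so $t$ is a unit there and the place is centred at an invariant maximal ideal of $\La$. By Step 2 the form is isotropic at this place. Such places exist, so the form has rank at least $2$, and it is therefore isotropic at the split places. An infinite place that does not split sends $t$ into $S^1$, where $x$ is positive and $y$ is negative. The claim follows from the Hasse--Minkowski theorem for the quadratic form $v\mapsto\ip{v,v}$.

\emph{Step 4: conclusion.}
We show that $U$ is isotropic. We may assume that it is nondegenerate. Put $s=t+t^{-1}$. Over $\Q(s)$, the quadratic form $v\mapsto\ip{v,v}$ on $U$ is the tensor product of $\operatorname{diag}(1,-\delta^2)$ with a ternary form. It is thus a neighbor of a $3$-fold Pfister form $\phi$. It is isotropic over the completion at every closed point of the projective line. At points that do not split in $\Q(t)$ this follows from Step 3 and Hensel's lemma. At the others, including infinity, $\delta^2$ is a square. So $\phi$ is hyperbolic over all these completions. By Milnor's exact sequence its Witt class comes from $\Q$, and this class is zero because it vanishes over $\Q((1/s))$. Hence $\phi$ is hyperbolic and its neighbor is isotropic; see \cite[Chapters IX and X]{La}.

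The nonzero isotropic vectors of $L\otimes\Q(t)$ therefore form a smooth rational variety over $\Q(s)$, which satisfies weak approximation. At each prime of $\Q[s]$ dividing $\Delta$, the completion of $L$ has an isotropic vector that pairs onto the completed ring. This follows from Step 3 if the prime does not split, and from ampleness if it does. Approximate these vectors by an isotropic vector $u$, and scale $u$ to be primitive in $L$. Then no height one prime contains $\ip{u,L}$, so $u$ has finite defect.
\end{proof}

\section{Cancellation}\label{sec:cancel}

This section proves Theorem \ref{thm:unique}. We construct the isometry after adding hyperbolic planes, and then remove the planes one at a time without changing $\beta$ or $\psi$. Throughout, $L$ is as in that theorem, with determinant $\Delta$. We fix an isotropic $u\in L$ with finite defect and put $I=\ip{L,u}$.

\subsection{The stable isometry}
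We use the union of two forms along their boundaries, as in \cite{CP}.

\begin{proposition}\label{prop:stable}
If $L$ has rank $r$, there is an isometry $H^r\oplus L\to H^r\oplus L'$ that induces $\beta$ and equals $\mathrm{id}\oplus\psi$ at $t=1$.
\end{proposition}
\begin{proof}
Let $U=\{(x',y)\in L'^\#\oplus L^\#:[x']=\beta[y]\}$, with the form of $L'\oplus-L$. It is an extension of $L^\#$ by $L'$, hence free. It is integral, and comparing determinants shows that it is unimodular. We have $U(1)=L'(1)\oplus-L(1)$, of rank at least $6$ and signature zero. So $U$ is extended from $\Z$ \cite{HT}. In particular it has a Lagrangian $\Theta_2$ with $\Theta_2(1)=\{(\psi y,y)\}$.

In $X=L\oplus U$ consider also $\Theta_1=\{(x,0,x):x\in L\}$. Both $\Theta_i$ are totally isotropic, and the form maps $X$ onto their duals. We have $\Theta_1^\perp/\Theta_1=L'$ and $\Theta_2^\perp/\Theta_2=L$. At $t=1$ the two submodules are in duality. Choose dual bases of $\Theta_1(1)$ and $\Theta_2(1)$. The orthogonal complement of their span is $\{(x,\psi x,x)\}$.

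For each $i$, lift the basis of $\Theta_i(1)$ to a basis of $\Theta_i$, and lift the other basis to vectors of $X$ exactly dual to it. The Gram matrix of the latter vectors vanishes at $t=1$. It is therefore $C+\bar C^T$ with $C\equiv0\bmod\pi$, and can be cleared by adding elements of $\pi\Theta_i$. This gives two decompositions $X\cong H^r\oplus L'$ and $X\cong H^r\oplus L$, which differ by $\mathrm{id}\oplus\psi$ at $t=1$. Finally let $y\in L^\#$ and $[y']=\beta[y]$. The vectors $(y,0,0)\perp\Theta_2$ and $(y,y',y)\perp\Theta_1$ agree modulo $X$, so the induced map on boundaries is $\beta$.
\end{proof}

\subsection{Transitivity along a curve}
For a lattice $X$, let $\Gamma(X)$ be the group of isometries $\gamma$ with $(\gamma-1)X^\#\subset\pi X$. It acts trivially on $\partial X$ and on $X(1)$. It contains \eqref{eq:eichler} whenever $w\in X$, $y\in\pi X$ and $\mu\in\pi\La$. For $y=\pi y_0$ we may take $\mu=\pi\ip{y_0,y_0}$, and we then write $E(y)$ and $E'(y)$.

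\begin{lemma}\label{lem:lift}
Let $\fb$ be an invariant ideal that is comaximal with $\pi$.
\begin{enumerate}
\item For each $k\ge1$, every transvection of $H\oplus L$ modulo $\fb$ lifts to one with $y\in\pi^kL$ and $\mu\in\pi^k\La$.
\item If $\fb$ is also comaximal with $I$, then $L/\fb L=H\oplus G$ with $u=e'$, and every transvection of this module is induced by an element of $\Gamma(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta$ with $\theta\pi\equiv1\bmod\fb$, so that $\tr\theta\equiv1$. For (1), lift $y$ to $\pi y_0$ with $y_0\in\pi^kL$. Then $\nu=\mu-\pi\ip{y_0,y_0}$ is skew modulo $\fb$. So $\nu\equiv r-\bar r$ for any lift $r\in\pi^k\La$ of $\theta\nu$, and $\pi\ip{y_0,y_0}+r-\bar r$ is the required lift of $\mu$.

For (2), choose $w\in L$ such that $\kappa=\ip{w,u}$ lies in $R$ and $\kappa\equiv1\bmod\fb$. The vector $u'=\theta(\pi\kappa w-\ip{w,w}u)$ is isotropic, and $\ip{u',u}\equiv1$. Take $e=u'$ and let $G$ be the reduction of $\{u,u'\}^\perp$. Lift the parameters as in (1), and use \eqref{eq:eichler} for the vectors $u'$ and $u$.
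\end{proof}

The next lemma replaces the usual hypothesis on the Witt index. Modulo $a\bar a$, all multiples of $a$ and of $\bar a$ are isotropic. So along $V(a)$, away from the finite set $V(a,\bar a)$, transvections act like elementary matrices in a general linear group.

\begin{lemma}\label{lem:curve}
Let $a\in\La$ be comaximal with $\pi I$ and coprime to $\bar a\Delta$, with $(a,\bar a,\Delta)=\La$. Let $x\in L$ satisfy $\ip{x,L}+(a)=\La$ and $\ip{x,x}\in(a,\bar a)$. Assume that $\ip{x,u}$ is a nonzero square at every point of $V(a,1+t)$. Then $\ip{\gamma x,u}\equiv1\bmod a$ for some $\gamma\in\Gamma(L)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:lift}(2) with $\fb=(a\bar a)$ and write $x=(x_1,x_2,w)$, so that $x_1=\ip{x,u}$. The module $G$ has positive rank outside $V(\Delta)$. By Lemma \ref{lem:finite}(2) we can move $x$ to $(1,0,0)$ modulo $(a,\bar a)$. After one more transvection $E'$, we still have $x_1\equiv1$ modulo $(a,\bar a)$, and $\ip{w,G}$ has no zero on $V(a,\bar a)$.

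For $y\in G$ and $r\in\La$, the pairs $(ay,0)$, $(\bar ay,0)$ and $(0,\bar ar-a\bar r)$ are parameters of transvections modulo $a\bar a$. Modulo $a$ they give the following operations, for $\{i,j\}=\{1,2\}$. Each changes only one coordinate:
\[
x_i\mapsto x_i-\bar a\ip{w,y},\qquad w\mapsto w+\bar ax_jy,\qquad x_i\mapsto x_i-\bar arx_j.
\]
None of them changes $x$ modulo $(a,\bar a)$.

Choose a point outside $V(\bar a\Delta)$ on each component of $V(a)$. If $\ip{w,G}$ vanishes at such a point, then $x_1$ or $x_2$ does not. The second operation therefore makes $\ip{w,G}$ nonzero at all these points. Now $\ip{w,G}$ has finitely many zeros on $V(a)$, none of them on $V(\bar a)$. The third operation makes $x_2$ nonzero at each. Then $x_2$ and $\ip{w,G}$ generate $\La/(a)$. Since $x_1-1$ is a multiple of $\bar a$ in this ring, the first and third operations make $x_1=1$.
\end{proof}

\subsection{Transitivity on isotropic vectors}

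\begin{proposition}\label{prop:trans}
Let $v\in H\oplus L$ be isotropic, with empty defect and $v\equiv e\bmod\pi$. Then some element of $\Gamma(H\oplus L)$ takes $v$ to $e$.
\end{proposition}
\begin{proof}
We write $v=(a,b,x)$ and $\xi=\ip{x,u}$ for the current vector as we move it. At all times $a-1$, $b$ and $x$ are divisible by $\pi$.

Let $T$ be a finite set of maximal ideals that contains $V(\Delta,1+t)$ and meets each component of $V(\Delta)$. A finite quotient of $\La$ is the product of a ring in which $\pi$ is nilpotent and one in which it is a unit. So there are $k\ge2$ and an invariant ideal $\fa$ of finite index, comaximal with $\pi$, such that $\fc=\pi^k\fa$ lies in $\pi^2I$ and in each member of $T$.

\emph{Step 1: we arrange that $a\equiv1\bmod\fc$.}
Multiplication by $t$ on $H$ lies in $\Gamma(H\oplus L)$, and a power of it gives $a\equiv1\bmod\pi^2$. Since $u(1)\ne0$, there are $x_0,y_0\in L$ with $\ip{y_0,y_0}\in zR$ and $\ip{x_0,y_0}\equiv1\bmod\pi$. Suppose that $a\equiv1\bmod\pi^j$ with $j\ge2$. Applying $E'(\pi x_0-x)$ gives $x\equiv\pi x_0\bmod\pi^2$. Next apply $E(\pi ry_0)$ with $\bar r=(a-1)/z$. Here $\ip{x,\pi ry_0}\equiv a-1\bmod\pi^{j+1}$ and $\mu b\in\pi^{2j}\La$, so now $a\equiv1\bmod\pi^{j+1}$. We thus reach $a\equiv1\bmod\pi^k$. Lemmas \ref{lem:finite}(2) and \ref{lem:lift}(1) then give $a\equiv1\bmod\fa$ as well.

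Steps 2 and 3 preserve this congruence. It makes $a$ comaximal with $\pi I$, coprime to $\Delta$, and nonzero on $V(\Delta,1+t)$.

\emph{Step 2: we arrange that $\ip{x,L}+(a)=\La$.}
By Lemma \ref{lem:general}, some $E'(y)$ with $y\in\pi\fc L$ moves the defect of $x$ into $V(a)\cup V(\fc)$. As $v$ has empty defect, $b$ does not vanish on the part of the defect of $x$ outside $V(\fc)$. By the same lemma, some $E(y)$ with $y\in\pi\fc L$ moves the defect into $V(b)\cup V(\fc)$. This does not change $x$ modulo $b$. So the defect now lies in $V(\fc)$, which misses $V(a)$.

\emph{Step 3: we arrange that $a$ and $-\pi x$ satisfy the hypotheses of Lemma \ref{lem:curve}.}
Choose a finite invariant subset $T'\subset V(a,\bar a)$ that meets each component and contains $V(a,\bar a,\Delta)$ and $V(a,1+t)$. On $T'$ the vector $x$ is isotropic, since $\ip{x,x}=-\tr(a\bar b)$. By Lemmas \ref{lem:finite}(1) and \ref{lem:lift}(2), an element of $\Gamma(L)$ makes $\xi$ nonzero on $T'$. The transvections $E'(y)$ change $\xi$ by arbitrary elements of $a\pi I$, and $I$ contains a nonzero integer. So we may also assume that $\xi(-1)>0$.

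Choose $\rho_0\in z^k(\fa\cap R)$, nonzero on $T'$ and at $t=-1$. Put $\rho=\rho_0\xi\bar\xi$. For $r\in\La$, the transvection $E(-\rho_0\xi\bar ru)$ replaces $a$ by $a+\rho r$. It fixes $\xi$, and it fixes $a$ and $x$ modulo $\xi$. Hence it preserves Step 2. It also preserves $V(a,\bar a,\rho)$, which is finite and misses $V(\Delta)$ by the choice of $T'$. We use these transvections twice.

First we treat $t=-1$. Put $d=-2\xi(-1)<0$. The integer $\rho(-1)$ is nonzero, divisible by $4d$ and coprime to $a(-1)$. Since $d<0$, the Kronecker character $\left(\frac{4d}{\cdot}\right)$ is odd. So it equals $1$ on one of the classes $\pm a(-1)$ modulo $\rho(-1)$. By Dirichlet's theorem that class contains a prime $\ell$. Taking $r\in\Z$, we obtain $a(-1)=\pm\ell$. Now $V(a,1+t)$ is one point, at which $\ip{-\pi x,u}=d$ is a nonzero square.

Next write $a=a_0+a_1t$ with $a_i\in R$, and put $\rho'=(2+t+t^{-1})\rho$. By prime avoidance, change the $a_i$ by multiples of $\rho'$ so that outside $V(\rho')$ they have finitely many common zeros, none on $V(\Delta)$. This keeps $a(-1)$. Outside $V(\rho')$ the element $\delta$ is invertible, so there $V(a,\bar a)=V(a_0,a_1)$. Hence $V(a,\bar a)$ is finite and misses $V(\Delta)$, as required.

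\emph{Step 4: conclusion.}
By Lemma \ref{lem:curve} we may assume that $-\pi\xi\equiv1\bmod a$. Write $a=1+\pi^2i$ with $i\in I$. Then $\xi-\pi i$ lies in $(a)\cap\pi I=a\pi I$. So a transvection $E'(y)$ gives $\xi=\pi i$. Now $E(\bar\pi u)$ replaces $a$ by $a-\pi\xi=1$. Finally $(1,b,x)=E'(x,-b)e$, and $E'(x,-b)\in\Gamma(H\oplus L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The hypotheses on $L$ also hold for $H^j\oplus L$. By Proposition \ref{prop:stable} and induction, it suffices to cancel one plane. So let $\varphi\colon H\oplus L'\to H\oplus L$ induce $\beta^{-1}$ and equal $\mathrm{id}\oplus\psi^{-1}$ at $t=1$. Composing with elements of $\Gamma(H\oplus L)$ preserves these properties. By Proposition \ref{prop:trans} we may assume that $\varphi(e)=e$. Then $\varphi(e')=(a,1,x)=E(x,-a)e'$, with $a$ and $x$ divisible by $\pi$. After composing with $E(x,-a)^{-1}$, the map $\varphi$ is the identity on $H$. The inverse of its restriction to $L'$ is the required isometry.
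\end{proof}

\section{Splitting off a plane}\label{sec:split}

It remains to prove Theorem \ref{thm:split}. Let $u$ be isotropic with finite defect. For $\xi\in\La$ let $J(\xi)=\tr(\xi\La)$, the ideal of $R$ generated by $\tr\xi$ and $\tr(t\xi)$. It contains $\xi\bar\xi\,\n_2$. If $\xi=\ip{x,u}$ and $\ip{x,x}=-\tr(\bar r\xi)$, then $x+ru$ is isotropic. When $J(\xi)$ has finite index, the existence of $r$ amounts to finitely many congruences on $x$.

\begin{lemma}\label{lem:localJ}
For every maximal ideal $\n$ of $R$ there is an isotropic $\hat x\in\hat L$ with $\ip{\hat x,\hat L}=\hat\La$ such that $J(\ip{\hat x,u})$ has finite index in $\hat R$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:hensel}, $\hat L=H\oplus G$. Write $u=(a,b,w)$. It suffices to move $u$ by an isometry $\gamma$ so that $J(b)$ lies in no height one prime, for then $\hat x=\gamma^{-1}e$ works. We use the following fact. Finitely many polynomials over $\hat R$, each nonzero modulo an assigned non-maximal prime, can be made nonzero modulo these primes at a common point. To see this, take the coordinates among the powers of an element of $\n$ outside all the primes.

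Given finitely many non-maximal primes of $\hat R$, choose $\theta\in\hat\La$ with $\theta\bar\theta$ and $\tau=\tr\theta$ outside all of them. The transvection $E'(\tau y,\theta\tau\ip{y,y})$ replaces $b$ by
\[
b-\tau\ip{w,y}-\theta\tau\ip{y,y}a.
\]
The ideal $(a,b,\ip{w,G})$ has finite index, and so does the ideal generated by the $\ip{y,y}$. Hence this polynomial in the $\hat R$-coordinates of $y$ is nonzero modulo every prime of $\hat\La$ over the given ones. We can thus move $b\bar b$ outside the given primes. The same holds for $a\bar a$, using $E$.

First make $a\bar a\ne0$. Then move $b\bar b$ outside the prime factors of $a\bar a\delta^2$. At the same time make $\ip{w,w}\ne0$, which is one more polynomial condition on $y$. The ideal $J(b)$ contains $\tr(\bar ab)=-\ip{w,w}$ and $\tr(t\bar ab)$. For $r\in\hat R$, the transvection $E'(0,\delta^3a\bar ar)$ fixes $a$, $w$ and the class of $b$ modulo $a\bar a\delta^2$. It changes $\tr(t\bar ab)$ by $-\delta^4(a\bar a)^2r$. Choose $r$ to move this element outside those prime factors of $\ip{w,w}$ that do not divide $a\bar a\delta^2$. Then no height one prime contains $J(b)$.
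\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $T$ consist of $\n_2$ and the maximal ideals of $R$ under the defect of $u$. For $\n\in T$ take $\hat x$ from Lemma \ref{lem:localJ}, and choose $j$ with $\n^j\subset J(\ip{\hat x,u})$ for all these $\n$. Let $x\in L$ be congruent to $\hat x$ modulo $\n^{j+1}$ for each $\n\in T$, and put $\xi=\ip{x,u}$. Then $x$ has no defect over $T$. By Nakayama's lemma $\n^j\subset J(\xi)_\n$, so $\ip{x,x}\in\n J(\xi)_\n$. All changes below preserve these congruences.

Choose a nonzero $\rho\in\delta^2R$ that lies in $\ip{L,u}$ and in each $\n^{j+1}$. Arrange that $\xi\bar\xi$ is nonzero at a point outside $T$ on each component of $V(\rho)$. Write $\xi=\xi_0+\xi_1t$. By prime avoidance, add an element of $\rho L$ to $x$ so that $\xi_0,\xi_1$ have finitely many common zeros outside $V(\rho)$. Outside $V(\rho)$ we have $J(\xi)=(\xi_0,\xi_1)$. So the set $T'=V(J(\xi))\setminus T$ is finite.

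From now on we change $x$ only by elements of $u^\perp$, which fixes $\xi$. For $\n\in T'$ we have $\hat L=H\oplus G$ with $u=e'$. Writing $x=(\xi,b,w)$ gives $\ip{x,x}\equiv\ip{w,w}\bmod J(\xi)$. By Lemma \ref{lem:hensel}, $G$ contains an isotropic vector that pairs onto $\hat\La$. Make $w$ close to it. Then $\ip{x,x}\in J(\xi)_\n$, and $\ip{x,u^\perp}$ has no zero over $\n$. Now apply Lemma \ref{lem:general} to $u^\perp$, with $\fd$ generated by a high power of $\prod_{\n\in T\cup T'}\n$. Afterwards all zeros of $\ip{x,u^\perp}$ lie over $T$.

Let $\fa=\prod_{\n\in T}\n$. We have shown that $\ip{x,x}\in\fa J(\xi)$ locally everywhere, hence globally. So $x+ru$ is isotropic for some $r\in\fa\La$. Over $T$ it is congruent to $x$ and has no defect. Elsewhere it has no defect because $\ip{x+ru,u^\perp}=\ip{x,u^\perp}$.
\end{proof}

\section{Open questions}\label{sec:open}

Example \ref{ex:rank} shows that (i) cannot be weakened to $n\ge m(K)+1$. We have not settled the one remaining value.

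\begin{question}
Does uniqueness in Theorem \ref{thm:main} hold when $n=m(K)+2=m_2(K)+2\ge3$?
\end{question}

The answer is yes whenever $L_S$ has an isotropic vector with finite defect, by Theorem \ref{thm:unique}. Such a vector need not exist. For example, $\operatorname{diag}(1,1,-1-5z)$ is indefinite, but it is anisotropic over $\Q$ at $t=-1$.

\end{document}
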